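\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\ti{\mathrm{i}}
\def\Li{\operatorname{Li}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\PV{\operatorname{PV}}

\title[A product formula at every root of unity]{A product formula for $(z;q)_\infty$ at every root of unity,\\ with sharp uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to each root of unity a factorization of $(z;q)_\infty$ into gamma functions. The root $1$ gives a recent formula of Arabi Ardehali and Rosengren. We deduce an asymptotic expansion with an explicit error bound, which is uniform in $z$, in the root of unity and in the direction of approach, and whose constant is asymptotically optimal. We also determine in which scaling regimes their prediction for the optimal truncation error is correct.
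\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $|q|<1$, the $q$-Pochhammer symbol is the product
$$(z;q)_\infty=\prod_{j=0}^\infty(1-zq^j).$$
When $z=q$ it is essentially Dedekind's eta function, and the modular group governs its behaviour as $q$ approaches the unit circle. For general $z$ this symmetry is lost. Arabi Ardehali and Rosengren \cite{AR} recently found a substitute for the transformation $\tau\mapsto-1/\tau$, namely an infinite product of gamma functions adapted to the limit $q\to1$. We extend their formula to the whole modular group, and use it to describe $(z;q)_\infty$ for all $z$ and $q$.

Let $h$ and $k\geq1$ be coprime integers, and choose $h'$ with $hh'\equiv-1\pmod k$. Throughout, we write
$$\omega=e^{2\pi\ti h/k},\qquad q=\omega e^{-\beta},\qquad z=e^{-y},\qquad \Re\beta>0,$$
$$x_n=\frac{ky+2\pi\ti n}{k^2\beta},\qquad a_n=\left\{\frac{h'n}{k}\right\},\qquad n\in\mathbb Z,$$
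where braces denote the fractional part. Let $\Omega$ be the set of $y$ for which no $x_n$ belongs to $\mathbb R_{\leq0}$. It is the complement of a family of parallel half-lines, is simply connected, and contains the half-plane $\Re y>0$. Polylogarithms and powers of $1-\omega^jz$ are continued analytically from that half-plane to $\Omega$. With the principal power of $x$, put
$$\Gamma^\ast(x;a)=\frac{\Gamma(x+a)}{\sqrt{2\pi}\,x^{x+a-1/2}e^{-x}}.$$
Our main identity is the following.

\begin{theorem}\label{thm-product}
For $\Re\beta>0$ and $y\in\Omega$,
\begin{equation}\label{main}
(z;q)_\infty=E\cdot\PV\prod_{n\in\mathbb Z}\frac1{\Gamma^\ast(x_n;a_n)},
\end{equation}
where $\PV$ denotes the limit over $|n|\leq T$ as $T\to\infty$, and
$$E=\exp\left(\frac\beta{24}-\frac{\Li_2(z^k)}{k^2\beta}\right)\prod_{j=0}^{k-1}(1-\omega^jz)^{\frac12-\frac jk}.$$
\end{theorem}

The case $k=1$ is the main result of \cite{AR}. The limit $y\to0$ is the transformation of the eta function under a general modular substitution, including the Dedekind sum in its multiplier; see \eqref{eta}. The proof, in \S\ref{sec-proof}, also gives absolutely convergent versions of \eqref{main}.

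Having all roots of unity available leads to asymptotics without side conditions. The uniform expansion in \cite[Cor.~2]{AR} requires that $q\to1$, that $\arg\beta$ is fixed and that $\Re y$ is bounded below, and its error constants are unspecified and depend on these data. In \S\ref{sec-app} we keep $M$ of the gamma factors in \eqref{main}, expand the others to order $N\geq2M$, and insert a product in a dual base $\tilde q$. Theorem~\ref{thm-uniform} shows that the error in the logarithm is then at most
$$2.2\left(\frac{Nk^2|\beta|}{2\pi^2eM}\right)^N$$
for all $y$, $\beta$, $h$ and $k$. As $k^2\beta\to0$, the best choice of $N$ gives an error of at most
$$\left(\tfrac12+o(1)\right)\exp\left(-\frac{2\pi^2M}{k^2|\beta|}\right),$$
and neither the exponent nor the constant $\frac12$ can be improved (Corollary~\ref{cor-sharp}). Moreover, every $q$ with $0.005\leq|q|<1$ admits a root of unity for which $|\tilde q|<0.005$ and for which $M$ gamma factors and $3M$ terms give an error below $10^{-M}$, for all $z$ (Corollary~\ref{cor-disc}). Thus $q$ may approach any point of the unit circle along any path.

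In \S\ref{sec-error} we return to real $\beta$ and $k=1$. Using the least-term heuristic, \cite[\S5]{AR} predicts the optimal truncation error of the uniform expansion, and tests the prediction numerically in the regimes $y=\xi\beta^c$. We prove that it is correct, up to a constant factor, exactly when $c\leq1/2$, or $c=1$ and $2\xi\notin\mathbb Z$. In all other regimes it fails, in the worst case by a factor of exact order $\sqrt{\log(1/\beta)}$.

\section{Proof of the main identity}\label{sec-proof}

For $N\geq2$, $0\leq a\leq1$ and $x\notin\mathbb R_{\leq0}$, define the remainder in Stirling's series by
\begin{equation}\label{stirling}
\log\Gamma^\ast(x;a)=\sum_{m=2}^N\frac{(-1)^mB_m(a)}{m(m-1)x^{m-1}}+\rho_N(x;a),
\end{equation}
where $B_m$ are the Bernoulli polynomials. With $\bar B_N(t)=B_N(\{t\})$, one has the classical formula (see Appendix~\ref{app-classical})
\begin{equation}\label{stieltjes}
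\rho_N(x;a)=\frac{(-1)^{N-1}}N\int_0^\infty\frac{\bar B_N(a-t)}{(x+t)^N}\,dt.
\end{equation}

We split the product $(z;q)_\infty$ into residue classes modulo $k$, as is customary near a root of unity \cite{GZ}. The set $\Omega$ is stable under adding positive multiples of $\beta$. For $0\leq j<k$ we may therefore define
$$F_j(t)=-\Li_1(\omega^je^{-y-k\beta t}),\qquad t\geq0.$$
These functions and their derivatives decay exponentially, and
$$\log(z;q)_\infty=\sum_{j=0}^{k-1}\sum_{l=0}^\infty F_j\left(l+\frac jk\right).$$
The congruence $n\equiv-hj\pmod k$ is equivalent to $a_n=j/k$. Hence, the partial fraction expansion \eqref{parfrac} gives
\begin{equation}\label{class-sum}
\sum_{n:\,a_n=j/k}\frac1{(x_n+t)^m}=\frac{(k\beta)^m}{(m-1)!}\Li_{1-m}(\omega^je^{-y-k\beta t}),\qquad m\geq2.
\end{equation}
In particular,
$$F_j^{(N)}(t)=(-1)^{N-1}(N-1)!\sum_{n:\,a_n=j/k}\frac1{(x_n+t)^N}.$$

Let $N\geq3$ and apply the Euler--Maclaurin formula \eqref{em} to $F_j$, with $a=j/k$. Since $\Re\beta>0$, we have $|x_n+t|\geq\varepsilon(|n|+t)$ for large $|n|$ and some $\varepsilon>0$. The remainder can thus be integrated term by term. By \eqref{stieltjes}, its $n$-th term is $-\rho_N(x_n;a_n)$. Summing over $j$, we obtain
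\begin{equation}\label{main-log}
\log(z;q)_\infty=\sum_{m=0}^NE_m-\sum_{n\in\mathbb Z}\rho_N(x_n;a_n),
\end{equation}
where the last series converges absolutely and
$$E_m=\frac{(-k\beta)^{m-1}}{m!}\sum_{j=0}^{k-1}B_m(j/k)\Li_{2-m}(\omega^jz).$$

It remains to put back the terms of Stirling's series. By \eqref{class-sum} for $m\geq3$, and by \eqref{parfrac} together with $\sum_jB_2(j/k)=1/(6k)$ for $m=2$,
\begin{equation}\label{term-sum}
\frac{(-1)^m}{m(m-1)}\PV\sum_{n\in\mathbb Z}\frac{B_m(a_n)}{x_n^{m-1}}=-E_m+\delta_{m,2}\,\frac\beta{24}.
\end{equation}
It follows that \eqref{main-log} also holds for $N=2$, and that
$$\log(z;q)_\infty=E_0+E_1+\frac\beta{24}-\PV\sum_{n\in\mathbb Z}\log\Gamma^\ast(x_n;a_n).$$
Finally, $\sum_j\Li_2(\omega^jz)=\Li_2(z^k)/k$ and $B_1(a)=a-\frac12$ show that $\exp(E_0+E_1+\beta/24)=E$. This proves Theorem~\ref{thm-product}.

\section{Applications}\label{sec-app}

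Euler's reflection formula can be written
\begin{equation}\label{reflection}
\frac1{\Gamma^\ast(x;a)\Gamma^\ast(-x;1-a)}=e^{-\rho_N(x;a)-\rho_N(-x;1-a)}=1-e^{\pm2\pi\ti(x+a)},
\end{equation}
where $\pm\Im x>0$. The first equality holds because $B_m(1-a)=(-1)^mB_m(a)$. Note also that $\Gamma^\ast(x;1)=\Gamma^\ast(x;0)$ and $\rho_N(x;1)=\rho_N(x;0)$. We write
$$u_n=e^{\pm2\pi\ti(x_n+a_n)}\quad(\pm\Im x_n>0),\qquad \tilde q=\exp\left(\frac{2\pi\ti h'}k-\frac{4\pi^2}{k^2\beta}\right).$$
On each side of the real axis, the $u_n$ form a geometric progression with ratio $\tilde q$ as $|\Im x_n|$ increases.

As a first application, divide \eqref{main} by $y$ and let $y\to0^+$. The factor with $n=0$ is asymptotic to $\sqrt{2\pi y/(k\beta)}$. By \eqref{reflection}, the factors with indices $n$ and $-n$ combine to $1-\tilde q^{\,n}$. In $E$, the moduli of the factors with $j\neq0$ cancel in pairs, while $\arg(1-\omega^j)=\pi(\{hj/k\}-\frac12)$. The result is
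\begin{equation}\label{eta}
(q;q)_\infty=\sqrt{\frac{2\pi}{k\beta}}\,\exp\left(\frac\beta{24}-\frac{\pi^2}{6k^2\beta}-\pi\ti s(h,k)\right)(\tilde q;\tilde q)_\infty,
\end{equation}
where $s(h,k)=\sum_{j=1}^{k-1}(\frac jk-\frac12)(\{\frac{hj}k\}-\frac12)$. This is Dedekind's functional equation.

For the asymptotic results, fix an integer $M\geq1$, and let $I$ be a set of $M$ consecutive integers $n$ satisfying $|k\Im y+2\pi n|\leq\pi M$. Such a set always exists. Put
$$\lambda=\frac{2\pi^2M}{k^2|\beta|},\qquad
T_m=\frac{(-1)^m}{m(m-1)}\PV\sum_{n\notin I}\frac{B_m(a_n)}{x_n^{m-1}},\qquad
P=\prod_{n\notin I,\ \Re x_n<0}(1-u_n).$$
By \eqref{term-sum}, $T_m$ equals $\beta^{m-1}$ times an elementary function of $y$. The product $P$ converges absolutely.

\begin{theorem}\label{thm-uniform}
For all $h$, $k$, $M$, all $\Re\beta>0$, $y\in\Omega$ and $N\geq2$,
\begin{equation}\label{uniform}
(z;q)_\infty=\frac{E\,P}{\prod_{n\in I}\Gamma^\ast(x_n;a_n)}\,\exp\left(-\sum_{m=2}^NT_m+R_N\right),
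\end{equation}
where $R_N$ is given by \eqref{remainder}. If $N\geq2M$, then
\begin{equation}\label{bound}
|R_N|\leq C\left(\frac N{e\lambda}\right)^N.
\end{equation}
Here $C$ depends only on $M$ and $N$, and $C<2.2$. Moreover, $C<1.3$ if $N\geq3M$, and $C\to\frac12$ as $N/M\to\infty$.
\end{theorem}

The set $\Omega$ is dense and \eqref{bound} does not involve $y$, so values of $y$ on the cuts are covered by taking limits. For $k=M=1$, in the region considered in \cite[Cor.~2]{AR}, the points $x_n$ with $n\neq0$ avoid a fixed sector around the negative axis. Then $P-1$ is exponentially small, and we recover the expansion given there.

The proof uses a bound for Stirling's series in the closed right half-plane. For $a=0$, bounds of this form are known \cite{Nemes}, and we follow the standard method.

\begin{lemma}\label{lem-stirling}
If $\Re x\geq0$, $x\neq0$, $0\leq a\leq1$ and $N\geq2$, then
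$$|\rho_N(x;a)|\leq C_N\left(\frac N{2\pi e|x|}\right)^N,\qquad
C_N=\zeta(N+1)e^{\frac1{12N}}\left(\frac12\sqrt{1+\frac1N}+\sqrt{\frac2{\pi N}}\right).$$
\end{lemma}

\begin{proof}
By conjugation, we may assume that $\Im x\geq0$. Inserting the Fourier series $\bar B_N(t)=-N!\sum_{r\neq0}e^{2\pi\ti rt}/(2\pi\ti r)^N$ in \eqref{stieltjes} gives
$$|\rho_N(x;a)|\leq(N-1)!\sum_{r\neq0}\frac{|J_r|}{(2\pi|r|)^N},\qquad J_r=\int_0^\infty\frac{e^{-2\pi\ti rt}}{(x+t)^N}\,dt.$$
If $r<0$, we rotate the path to the positive imaginary axis. There $|x+t|\geq|x|$, so $2\pi|r||J_r|\leq|x|^{-N}$. If $r>0$, we integrate by parts and use $|x+t|^2\geq|x|^2+t^2$. This gives $2\pi r|J_r|\leq(1+\chi)|x|^{-N}$, where
$$\chi=N\int_0^\infty\frac{dt}{(1+t^2)^{(N+1)/2}}=\frac{\sqrt\pi\,\Gamma(\frac N2+1)}{\Gamma(\frac{N+1}2)}\leq\sqrt{\frac{\pi(N+1)}2}.$$
Thus $|\rho_N|\leq\zeta(N+1)(2+\chi)(N-1)!/((2\pi)^{N+1}|x|^N)$. The lemma now follows from $(N-1)!\leq\sqrt{2\pi/N}\,(N/e)^Ne^{1/(12N)}$.
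\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
Insert \eqref{stirling} in the factors of \eqref{main} with $n\notin I$, and apply \eqref{reflection} to those with $\Re x_n<0$. This gives \eqref{uniform}, with
\begin{equation}\label{remainder}
R_N=-\sum_{n\notin I,\ \Re x_n\geq0}\rho_N(x_n;a_n)+\sum_{n\notin I,\ \Re x_n<0}\rho_N(-x_n;1-a_n).
\end{equation}
Lemma~\ref{lem-stirling} applies to every term. Put $b_n=|k\Im y+2\pi n|/\pi$, so that $2\pi|x_n|\geq\lambda b_n/M$. For $n\notin I$, the numbers $b_n$ are $b+2j$ and $2M+2-b+2j$, where $j\geq0$ and $b$ is a fixed number in $[M,M+2]$. The sum of their $(-N)$-th powers is convex in $b$ and symmetric about $M+1$, so it is largest at $b=M$. Since $(1+2j/M)^M\geq1+2j$, we obtain \eqref{bound} with
$$C=C_N\Bigg(1+2\sum_{j=1}^\infty(1+2j)^{-N/M}\Bigg).$$
The sequence $C_N$ decreases to $\frac12$, with $C_2<1.48$ and $C_3<1.16$. The second factor is less than $1.47$ if $N\geq2M$, is less than $1.11$ if $N\geq3M$, and tends to $1$ as $N/M\to\infty$.
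\end{proof}

The bound \eqref{bound} is attained asymptotically for radial approach to any root of unity.

\begin{corollary}\label{cor-sharp}
Let $\mathcal R=\inf_{N\geq2}\sup_{y\in\Omega}|R_N|$, and assume that $k^2|\beta|\leq\pi^2$. Then $\mathcal R\leq3e^{-\lambda}$. If $\beta>0$, then also $\mathcal R\geq0.4\,e^{-\lambda}$. As $k^2\beta\to0$,
$$\mathcal R\leq\left(\tfrac12+o(1)\right)e^{-\lambda},$$
uniformly in $h$, $k$, $M$ and $\arg\beta$, with equality when $\beta>0$.
\end{corollary}

\begin{proof}
The assumption means that $\lambda\geq2M$. For $N=\lceil\lambda\rceil$,
$$\left(\frac N{e\lambda}\right)^N=\exp\left(-\lambda+\int_\lambda^N\log\frac t\lambda\,dt\right)\leq e^{-\lambda+1/(2\lambda)},$$
so both upper bounds follow from \eqref{bound}.

Let $\beta>0$, and take $y=\ti(\pi M+\eta)/k$ with $\eta>0$ small, and $I=\{-M,\dots,-1\}$. At $-y$ we use the set $-I$. All $x_n$ are purely imaginary, so \eqref{reflection} and \eqref{remainder} give, for every $N$,
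$$R_N(y)+R_N(-y)\equiv\sum_{n\notin I}\log(1-u_n)\pmod{2\pi\ti}.$$
As $\eta\to0$, the moduli $|u_n|$ tend to $e^{-\lambda}$ (once) and to $e^{-\lambda}\mu^j$ (twice for each $j\geq1$), where $\mu=e^{-2\lambda/M}\leq e^{-4}$. In the limit, the modulus of the sum is less than $\pi$ and at least
$$\log(1+e^{-\lambda})+2\sum_{j=1}^\infty\log(1-e^{-\lambda}\mu^j).$$
This is greater than $0.8\,e^{-\lambda}$, and is asymptotic to $e^{-\lambda}$ as $k^2\beta\to0$.
\end{proof}

Since the constants do not depend on $k$, we are free to choose the root of unity as a function of $q$.

\begin{corollary}\label{cor-disc}
Let $e^{-\pi\sqrt3}<|q|<1$. Then one can write $q=\omega e^{-\beta}$ in such a way that $|\tilde q|\leq e^{-\pi\sqrt3}$ and
$$|R_{3M}|<10^{-M}\qquad\text{for all }M\geq1\text{ and }y\in\Omega.$$
\end{corollary}

\begin{proof}
Write $q=e^{2\pi\ti\tau}$, so that $0<\Im\tau<\sqrt3/2$. By Hermite's inequality, a shortest non-zero vector $k\tau-h$ of the lattice $\mathbb Z+\mathbb Z\tau$ satisfies $|k\tau-h|^2\leq2\Im\tau/\sqrt3<1$. Hence $k\neq0$, and we may take $k>0$. The integers $h$ and $k$ are coprime. With $\beta=-2\pi\ti(\tau-h/k)$,
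$$\Re\frac{4\pi^2}{k^2\beta}=\frac{2\pi\Im\tau}{|k\tau-h|^2}\geq\pi\sqrt3.$$
This gives the bound on $\tilde q$, and also $\lambda\geq\pi\sqrt3M/2$. By \eqref{bound},
\begin{equation}\label{digits}
|R_{3M}|\leq1.3\left(\frac{2\sqrt3}{\pi e}\right)^{3M}<1.3\cdot0.067^M<10^{-M}.
\end{equation}
\end{proof}

For $|z|\leq1$, the factor $P$ has a simple form. It equals $1$ if $\beta$ is real. Otherwise, $\Re x_n<0$ requires $k\Im y+2\pi n$ and $\Im\beta$ to have opposite signs. The indices in $P$ then form a half-line, on which $k^2|\beta|^2|\Im x_n|\geq\pi M\Re\beta$. Thus
$$P=(\tilde z;\tilde q)_\infty,\qquad|\tilde z|\leq|\tilde q|^{M/2},$$
with equality for suitable $z$ on the unit circle. This factor cannot be omitted on tangential paths, since $|\tilde q|$ is constant when $\tau$ moves on a circle tangent to the real axis at $h/k$.

This form of $P$ also allows us to iterate \eqref{uniform} with $k=1$. Normalize $\beta$ by $|\Im\beta|\leq\pi$. As long as $|q|\geq e^{-\pi}$, we have $|\beta|\leq\pi\sqrt2$, so \eqref{digits} holds and $|\tilde q|\leq|q|^2$. Hence, for $|z|\leq 1$, only $\mathcal O(\log\frac2{1-|q|})$ steps are needed to reach a base of modulus less than $e^{-\pi}$, each with an error below $10^{-M}$.

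We close this section by comparing with earlier work. Complete expansions of $q$-Pochhammer symbols in sectors at a fixed root of unity are known; see Katsurada \cite{Katsurada} and Garoufalidis and Zagier \cite{GZ}. The occurrence of a dual product is familiar from Faddeev's quantum dilogarithm and its extension to the modular group \cite{Kopp}. It appears in Zhang's modular-type formula \cite{Zhang}, and as a Stokes factor in the Borel summation results of Garoufalidis and Kashaev \cite{GK}, Fantini and Rella \cite{FR}, and Aljanabi and Mondal \cite{AM}. Bettin and Drappeau \cite{BD} proved a reciprocity formula for the finite products $(q;q)_r$ at roots of unity, under a general modular substitution, with error terms allowed to depend on the substitution. To our knowledge, what is new in Theorem~\ref{thm-uniform} is the uniformity in $z$, $\arg\beta$ and $h/k$ simultaneously, with an explicit and sharp bound.

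\section{Error analysis}\label{sec-error}

In this section, $k=M=1$, $I=\{0\}$, $\beta>0$ and $y=\xi\beta^c$, where $\xi>0$ and $c\geq0$ are fixed. Then $P=1$, and \eqref{uniform} is the expansion of \cite[Cor.~2]{AR}. The prediction in \cite[\S5]{AR} is that the optimal truncation order is close to $\Lambda$ and that the optimal error is at most of size $H$, where
$$\Lambda=\frac{2\pi\sqrt{y^2+4\pi^2}}\beta,\qquad H=\sqrt{\frac8{\pi\Lambda}}\,e^{-\Lambda}.$$
We compare this with the least error over all orders, $R_\ast=\inf_{N\geq2}|R_N|$.

\begin{theorem}\label{thm-error}
If $c\leq1/2$, or if $c=1$ and $2\xi\notin\mathbb Z$, then $R_\ast=\mathcal O(H)$ as $\beta\to0$. In all other cases,
$$0<\limsup_{\beta\to0}\frac{R_\ast}{H\sqrt{\log(1/\beta)}}<\infty.$$
The upper bounds are achieved at orders $N\sim\Lambda$.
\end{theorem}

The failure is caused by a term $e^{-4\pi^2/\beta}\cos(2\pi y/\beta)$ in the remainder; see \eqref{split}. This term can be much larger than the least term of the series, and the truncation point must then be moved to compensate for it. That such terms can spoil least-term truncation on a Stokes line is known for differential equations \cite{CK}.

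We write $f\ll g$ for $f=\mathcal O(g)$, with constants depending on $\xi$ and $c$, and $f\asymp g$ if also $g\ll f$. Since $T_m=0$ for odd $m$, it suffices to consider $R_p$ with $p\geq3$ odd. From now on, $p$ is always odd. For $n\geq1$, let $w_n=-2\pi\ti x_n=\Lambda_ne^{-\ti\phi_n}$. For $n=1$ we omit the index, so that
$$w=\Lambda e^{-\ti\phi}=\ell-\ti v,\qquad\ell=\frac{4\pi^2}\beta,\qquad v=\frac{2\pi y}\beta,\qquad\phi\asymp\ell^{-c}.$$
The integrals
$$G_p(w)=w^{-p}\int_0^\infty\frac{t^{p-1}e^{-t}}{1-t^2/w^2}\,dt$$
satisfy $G_p(w)-G_{p+2}(w)=(p-1)!\,w^{-p}$. Binet's formula \eqref{binet} therefore gives $\rho_p(x_n;0)=(\pi\ti)^{-1}\sum_{r\geq1}G_p(rw_n)/r$. As $x_{-n}=\bar x_n$, we get
\begin{equation}\label{double}
R_p=-\frac2\pi\sum_{n,r\geq1}\frac{\Im G_p(rw_n)}r.
\end{equation}
Let $S_p=-\frac2\pi\Im G_p(w)$ be the first term, and put
$$A_p=\frac2\pi\frac{(p-1)!}{\Lambda^p},\qquad D_p=A_p|\sin p\phi|.$$
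Then $S_{p+2}-S_p=A_p\sin p\phi$. For $u\geq0$ we have $|1-ue^{2\ti\phi_n}|\geq\sin\phi_n=v/\Lambda_n$. Since $y$ is bounded, it follows that
\begin{equation}\label{approx}
|S_p|\ll A_p/\phi,\qquad|R_p-S_p|\ll\vartheta^pA_p/\phi
\end{equation}
for some constant $\vartheta<1$. By Stirling's formula,
\begin{equation}\label{gauss}
A_p\sim He^{s^2/2}\qquad\text{for }p=\Lambda+s\sqrt\Lambda,\quad|s|\leq2\log\Lambda.
\end{equation}
In this range, $R_p-S_p=o(H)$.

\begin{proof}[Proof of the upper bounds]
With $u=t^2/\Lambda^2$,
$$S_p=-\frac2{\pi\Lambda^p}\int_0^\infty t^{p-1}e^{-t}\,\frac{\sin p\phi-u\sin(p-2)\phi}{|1-ue^{2\ti\phi}|^2}\,dt.$$
For $j\geq0$, let $p_j$ be the least odd integer with $p_j\phi\geq j\pi$. Since $2\phi<\pi$, this formula shows that $(-1)^jS_{p_j}<0$. Hence, on the block $p_j\leq p\leq p_{j+1}$, the sequence $(-1)^jS_p$ is non-decreasing and passes from negative to positive values.

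Take $\bar p$ with $|\bar p-\Lambda|\leq1$, and choose $j$ with $p_j\leq\bar p<p_{j+1}$. There is a $p^\ast$ in the same interval with $S_{p^\ast}S_{p^\ast+2}\leq0$, and then $|S_{p^\ast}|\leq D_{p^\ast}$. Write $p^\ast=\Lambda+s\sqrt\Lambda$. Lemma~\ref{lem-stirling} gives $R_{\bar p}\ll e^{-\Lambda}$. Hence, by monotonicity,
\begin{equation}\label{budget}
\sum_{p\text{ strictly between }\bar p\text{ and }p^\ast}D_p\leq|S_{\bar p}|\ll e^{-\Lambda}\asymp H\sqrt\Lambda.
\end{equation}

If $c\leq1/2$, the block has length $\mathcal O(\sqrt\Lambda)$, so $s=\mathcal O(1)$. If $c=1$ and $2\xi\notin\mathbb Z$, then $p\phi\to2\pi\xi$ in the range \eqref{gauss}. There $D_p\gg H$, so \eqref{budget} again gives $s=\mathcal O(1)$. In both cases, $D_{p^\ast}\ll H$.

In the remaining cases, each term of \eqref{budget} has $|\sin p\phi|\geq\sin2\phi\gg\Lambda^{-c}$. By \eqref{gauss}, this forces $|s|\ll\sqrt{\log\Lambda}$. We may assume that $|s|\geq2$. Consider the terms with $|p-p^\ast|\leq\sqrt\Lambda/|s|$. They satisfy $A_p\asymp A_{p^\ast}$. Since $|\sin|$ is concave on $[j\pi,(j+1)\pi]$, they also satisfy $|\sin p\phi|\geq\frac12|\sin p^\ast\phi|$. Thus \eqref{budget} gives $D_{p^\ast}\ll H|s|\ll H\sqrt{\log\Lambda}$.
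\end{proof}

For the lower bound we must rule out accidental cancellation at every order. We use the following estimate, which is proved in Appendix~\ref{app-integral}.

\begin{lemma}\label{lem-K}
Let $L\to\infty$ and $p\geq\sqrt L$. Put $d=|p-L|$ and $\delta=\min(d,L)/10$, and assume that $d/\sqrt L\to\infty$. There is a function $K$, analytic in the disc $|w-L|\leq\delta/2$ and real on the real axis, such that
$$G_p(w)=\frac{\pi\ti}2e^{-w}+\frac{(p-1)!}{w^p}K(w)$$
in the lower half of the disc, and $K(w)\sim w^2/(w^2-p^2)$ uniformly in the disc. Moreover, $(p-1)!\,t^{-p}e^t\gg p^{-1/2}e^{d\delta/L}$ for real $t$ with $|t-L|\leq\delta$.
\end{lemma}

\begin{proof}[Proof of the lower bound]
Here $c>1/2$, and $2\xi\in\mathbb Z$ if $c=1$. We use $\ell$ as the variable, and primes denote derivatives with respect to it. Then $v$ is a constant multiple of $\ell^{1-c}$, and
$$v=o(\sqrt\ell),\quad\Lambda=\ell+o(1),\quad v'\ll\phi,\quad\phi'\sim-c\phi/\ell,\quad\Lambda'=1+\mathcal O(\phi^2).$$
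Let $L\to\infty$. If $c\leq1$, we choose $L$ so that $v\in\pi\mathbb Z$ at $\ell=L$; this is automatic when $c=1$. We let $\ell$ vary in $[L,L+1]$. There $|\cos v|\to1$ and $H\asymp e^{-\ell}/\sqrt L$.

Put $d=|p-L|$. If $c\leq1$, then $p\phi\equiv(p-L+\mathcal O(1))\phi\pmod\pi$. If $c>1$, then $p\phi\asymp L^{1-c}$ for $p\sim L$. In either case, there is a $\gamma>0$ such that, for $d\leq\sqrt L\log L$,
\begin{equation}\label{sine}
|\sin p\phi|\leq L^{-\gamma},\qquad\text{and}\qquad|\sin p\phi|\gg d\phi\quad\text{if }d\geq\sqrt L.
\end{equation}
For $\sqrt L\leq d\leq\sqrt L\log L$, the sign of $\sin p\phi$ is constant on each side of $L$. Let $d_0=\sqrt{\gamma L\log L}$. We will show that, for small fixed $\varepsilon>0$, the set of $\ell$ for which
\begin{equation}\label{bad}
|R_p|\leq\varepsilon e^{-\ell}d_0/L\qquad\text{for some }p
\end{equation}
has measure $\mathcal O(\varepsilon)+o(1)$. Since $e^{-\ell}d_0/L\asymp H\sqrt{\log(1/\beta)}$, this gives the result.

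If $p\geq\sqrt L$ and $d\geq d_0$, Lemma~\ref{lem-K} gives
\begin{equation}\label{split}
S_p=-e^{-\ell}\cos v-U_p,\qquad U_p=\pm A_p|K(w)|\sin\Theta,\qquad\Theta=p\phi+\psi,
\end{equation}
where $\psi=\Im\log(K(w)/K(L))$. This logarithm is bounded in the disc and real on the real axis, and $|w-L|=o(\delta)$. Cauchy's estimates therefore yield
$$(\log|K(w)|)'\ll1/\delta,\qquad\psi\ll v/\delta,\qquad\psi'\ll v/\delta^2.$$
Since $L^2=o(p\delta^2)$, we also get $\Theta'\sim-cp\phi/L$. We now distinguish four ranges of $p$. In the first two, \eqref{approx} allows us to replace $R_p$ by $S_p$.

(a) $d_0\leq d\leq\sqrt L\log L$. Here $\psi=o(d\phi)$, so $\sin\Theta\sim\sin p\phi$ by \eqref{sine}. Hence,
\begin{equation}\label{U-size}
e^\ell|U_p|\sim\frac L{2d}\,e^\ell D_p\asymp\frac{\sqrt L}d\,e^{d^2/(2L)}|\sin p\phi|,
\end{equation}
$$(\log|e^\ell U_p|)'=1-\frac{p\Lambda'}\Lambda+\mathcal O\left(\frac1d\right)+\Theta'\cot\Theta\sim\frac{L-p}L,$$
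where we used $\Theta'\cot\Theta\ll1/d$. Suppose that $p$ satisfies the inequality in \eqref{bad} for some $\ell$. Then $e^\ell|U_p|\asymp1$ at that point, and hence on the whole interval. By \eqref{sine} and \eqref{U-size}, $d\asymp d_0$. Since $(\cos v)'\ll\phi=o(d_0/L)$, we get $|(e^\ell S_p)'|\asymp d_0/L$ throughout. So this $p$ contributes a set of measure $\mathcal O(\varepsilon)$. Moreover, at $\ell=L$ we have $e^L|S_p|\ll d_0/L$ and $e^L|S_{p+2}-S_p|\asymp d_0/L$. As $S_p$ is monotone in $p$ on each of the two parts of this range, there are only $\mathcal O(1)$ such $p$.

(b) $d<d_0$. For the first $p\geq L+d_0$, \eqref{sine} and \eqref{U-size} give $e^\ell U_p\ll L^{-\gamma/2}$. The sum of $e^\ell D_p$ over $d\leq d_0+2$ is $\mathcal O(L^{-\gamma/2}\sqrt{\log L})$. Thus $|S_p|\sim e^{-\ell}$ in this range, which contributes nothing.

(c) $p\geq\sqrt L$ and $d>\sqrt L\log L$. By Lemma~\ref{lem-K}, $|K(w)|\gg(p+L)^{-2}$ and $e^\ell A_p\gg p^{-1/2}e^{d\delta/L}$. Both $e^{d\delta/L}$ and $\vartheta^{-p}$ exceed any fixed power of $p+L$. By \eqref{approx} and \eqref{split}, the inequality $|R_p|\leq e^{-\ell}$ therefore implies $|\sin\Theta|\leq(p+L)^{-c-3}$. Since $|\Theta'|\asymp p\phi/L$, this happens on a set of measure
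$$\ll(p+L)^{-c-3}\left(1+\frac L{p\phi}\right)\ll(p+L)^{-2}.$$
The sum over $p$ is $o(1)$.

(d) $p<\sqrt L$. For $p\leq3\sqrt L$ we have $0<p\phi_n\leq p\phi=o(1)$, so \eqref{double} gives
$$R_{p+2}-R_p=\zeta(p+1)A_p\sum_{n\geq1}(\Lambda/\Lambda_n)^p\sin p\phi_n\geq\phi A_p.$$
Let $m_1$ and $m_2$ be the least odd integers that are at least $\sqrt L$ and $2\sqrt L$, respectively. For $p<\sqrt L$ we get
$$R_p\leq R_{m_2}-\phi A_{m_1}\leq\mathcal O(A_{m_2}/\phi)-\phi A_{m_1}<-e^{-\ell},$$
because $A_{m_2}\leq2^{-\sqrt L}A_{m_1}$ and $A_{m_1}\geq\Lambda^{-m_1}$. This range contributes nothing, and the proof is complete.
\end{proof}

\appendix

\section{Classical formulas.}\label{app-classical}

Let $N\geq2$ and $0\leq a\leq1$. If $F$ is smooth and $F,F',\dots,F^{(N)}$ are integrable on $[0,\infty)$, the Euler--Maclaurin formula states that
\begin{multline}\label{em}
\sum_{l=0}^\infty F(l+a)=\int_0^\infty F(t)\,dt-\sum_{m=1}^N\frac{B_m(a)}{m!}F^{(m-1)}(0)\\
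-\frac1{N!}\int_0^\infty\bar B_N(a-t)F^{(N)}(t)\,dt.
\end{multline}
The choice $F(t)=(x+t)^{-2}$ shows that the two sides of \eqref{stieltjes} have the same second derivative in $x$. Both sides tend to $0$ as $x\to+\infty$, so they are equal.

The partial fraction expansion of the cotangent and its derivatives reads
\begin{equation}\label{parfrac}
\PV\sum_{\nu\in\mathbb Z}\frac1{(x+2\pi\ti\nu)^m}=\frac{\Li_{1-m}(e^{-x})}{(m-1)!}+\frac{\delta_{m,1}}2,\qquad m\geq1.
\end{equation}
Binet's second formula \cite[\S1.9]{Bateman}, after an integration by parts, is
\begin{equation}\label{binet}
\log\Gamma^\ast(x;0)=\frac1\pi\int_0^\infty\frac x{x^2+t^2}\,\log\frac1{1-e^{-2\pi t}}\,dt,\qquad\Re x>0.
\end{equation}

\section{An integral estimate.}\label{app-integral}

We prove Lemma~\ref{lem-K}. Let $\mathcal C_+$ and $\mathcal C_-$ be obtained from $[0,\infty)$ by replacing $[L-\delta,L+\delta]$ with the upper and the lower semicircle, respectively. Put $\kappa(t)=w^2/(w^2-t^2)$ and
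$$K(w)=\frac1{2(p-1)!}\left(\int_{\mathcal C_+}+\int_{\mathcal C_-}\right)t^{p-1}e^{-t}\kappa(t)\,dt.$$
This function is analytic in the disc and real on the real axis. If $\Im w<0$, the path in $G_p(w)$ can be moved to $\mathcal C_+$. The residue at $t=w$ then gives the stated decomposition. It remains to show that $K(w)\sim\kappa(p)$, where $|\kappa(p)|\asymp L^2/(d(p+L))$.

Let $\Xi(t)=t-p-p\log(t/p)$, so that $\Xi'(t)=(t-p)/t$. Then
$$\Xi(L)\geq\frac{d^2}{2(L+d)}\geq\frac{5d\delta}{2L},\qquad|\Xi'(t)|\leq\frac{3d}{2L}\quad\text{for }|t-L|\leq\delta.$$
Hence $\Re\Xi(t)\geq d\delta/L$ for these $t$, and Stirling's formula gives
$$\frac{|t^pe^{-t}|}{(p-1)!}\ll\sqrt p\,e^{-d\delta/L}.$$
This proves the last assertion of the lemma. Since $\kappa(t)\ll L/\delta$ on the semicircles, it also shows that they contribute $\mathcal O(\sqrt p\,e^{-d\delta/L})$ to $K$. Relative to $|\kappa(p)|$, this is $\mathcal O(dL^{-1/2}e^{-d^2/(10L)})$ if $p\leq2L$, and $\mathcal O(p^3e^{-p/20})$ if $p>2L$. Both quantities tend to $0$.

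On the positive axis, $t^{p-1}e^{-t}\,dt/(p-1)!$ is a probability measure with mean and variance $p$. Since $p/d^2\to0$, the omitted interval has mass $o(1)$. Outside it,
$$\frac{\kappa(t)}{\kappa(p)}-1=\frac{t^2-p^2}{w^2-t^2}\ll\frac{|t-p|}d,$$
unless $p>2L$ and $t<3p/4$. In that exceptional range the left-hand side is $\mathcal O(p^2)$, and the mass is exponentially small in $p$. The mean of $|t-p|/d$ is at most $\sqrt p/d=o(1)$. Therefore $K(w)\sim\kappa(p)$.

\end{document}
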